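# Unobstructed symplectic packing of tori and hyperkähler manifolds by toric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Verbitsky proved that volume is the only obstruction to packing a Kähler torus, or a hyperkähler manifold of maximal holonomy, by ellipsoids. We extend their theorem, under the same hypotheses and in every dimension, to all concave toric domains. For irrational forms on tori, and on hyperkähler manifolds that deform to Lagrangian fibrations, we extend it to all monotone toric domains. A given collection of such domains also embeds for all but finitely many rational forms of a given larger volume. The corresponding statement for star-shaped domains is false on every Kähler 4-torus.

## 1. Introduction

### Conventions

Throughout, $n\ge2$, and the volume of a symplectic $2n$-manifold is $\int\omega^n/n!$. A compact set *embeds* if a neighbourhood of it embeds symplectically. A symplectic form is *rational* if its class is a real multiple of a rational class, and *irrational* otherwise.

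Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. A nonempty compact set $\Omega\subset\mathbb R^n_{\ge0}$ defines the *toric domain* $X_\Omega=\mu^{-1}(\Omega)\subset(\mathbb C^n,\omega_0)$, whose volume is the Lebesgue measure of $\Omega$. We call $X_\Omega$

* *monotone* if $p\in\Omega$ and $0\le x_j\le p_j$ for all $j$ imply $x\in\Omega$;
* *concave* if $\mathbb R^n_{\ge0}\setminus\Omega$ is convex.

Ellipsoids are concave, and concave domains are monotone. Polydisks, convex toric domains (those for which $X_\Omega$ is convex) and products of monotone domains are also monotone. We write $P(a_1,\dots,a_k)$ for the product of disks of areas $a_1,\dots,a_k$.

A complex structure of Kähler type on a closed connected manifold $M$ is *Campana simple* if almost every point lies on no subvariety $Z$ with $0<\dim Z<\dim M$. Such points are called *Campana-generic*.

An *IHS manifold* is a closed hyperkähler manifold of maximal holonomy. A *deformation class* is a connected component of its space of hyperkähler symplectic forms. We call the class *fibred* if one of its forms is Kähler for a complex structure that admits a holomorphic Lagrangian fibration over a projective variety. All known deformation types are fibred. By the SYZ theorem in the recent preprint of Engel and Mauri [EM, Theorem 1.2 and the proof of Corollary 1.3], also obtained by OpenAI [OA], every deformation class with $b_2\ge5$ is fibred. These preprints are not used in our proofs.

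### Previous results

Latschev, McDuff and Schlenk [LMS] proved that every linear symplectic 4-torus is fully filled by one ball. Entov and Verbitsky showed that volume is the only obstruction to packing by balls [EV1], and then by ellipsoids [EV2], for every closed Kähler manifold whose complex structure is a limit of Campana simple ones. This covers all Kähler tori and all IHS manifolds.

For other shapes, the best results I know concern equal copies of particular domains and irrational forms. Tori are fully packed by equal products of balls [EV1]. Tori and K3 surfaces are fully packed by equal parallelepipeds [EV3]. The embeddings persist on open dense sets of forms. Entov and Verbitsky ask in [EV1, §3.2] whether their result on products of balls holds for all Kähler forms on tori.

### New results

**Theorem 1.** *Let $(M,I,\omega)$ be a closed connected Kähler manifold such that $I$ can be approximated, in a smooth deformation, by Campana simple complex structures. Then every finite disjoint union of concave toric domains of total volume less than $\operatorname{vol}(M,\omega)$ embeds into $(M,\omega)$.*

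*In particular, this holds for every Kähler form on $T^{2n}$ and every hyperkähler form on an IHS manifold.*

This contains the main theorem of [EV2]. For $n=2$, concave domains are tied to ball packings by weight expansions [CG]. The main content is therefore the case $n\ge3$, where no such reduction is known.

**Theorem 2.** *Let $\mathcal F$ be the set of Kähler forms on $M=T^{2n}$, or a fibred deformation class on an IHS manifold $M$. Let $K$ be a finite disjoint union of monotone toric domains, of arbitrary shapes and sizes, and let $V>\operatorname{vol}K$.*

1. *$K$ embeds into $(M,\omega)$ for every irrational $\omega\in\mathcal F$ of volume $V$.*
2. *Up to diffeomorphism, there are at most finitely many $\omega\in\mathcal F$ of volume $V$ for which $K$ does not embed.*
3. *If $(M_i,\omega_i)$ are finitely many manifolds with irrational forms as in (1), then volume is also the only obstruction to packing $\prod_i(M_i,\omega_i)$ by monotone toric domains.*

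Part (3) includes hyperkähler manifolds of non-maximal holonomy, such as products of two K3 surfaces, which [EV1, EV2] do not cover even for balls. I do not know whether the finite set in (2) is always empty, so the question from [EV1] is not completely settled.

The toric hypothesis cannot simply be dropped.

**Theorem 3.** *There are smooth star-shaped domains in $\mathbb R^4$ of arbitrarily small volume that embed into no Kähler 4-torus of volume $1$.*

Theorem 1 uses the Demailly–Păun theorem, as [EV1, EV2] do, but replaces weighted blow-ups by monomial ideals. Theorem 2 rests on an explicit embedding of $K$ into the product of a small torus and a large polydisk. Such products almost fill a manifold fibred by small tori. Homogeneous dynamics, introduced into this problem in [EV1], then transfers the embedding to other forms.

## 2. Proof of Theorem 1

We normalise $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We use the following result.

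**Demailly–Păun theorem [DP].** *On a closed connected Kähler manifold, the Kähler cone is a connected component of the set of real $(1,1)$-classes $\xi$ such that $\int_Y\xi^{\dim Y}>0$ for every irreducible subvariety $Y$ of positive dimension.*

Write $K=\bigsqcup_iX_{\Omega_i}$. By Kodaira–Spencer stability, exactly as in [EV2, §5], there is a Campana simple complex structure $J$, tamed by $\omega$, such that $\alpha=[\omega]^{1,1}_J$ is Kähler and
$$\int_M\alpha^n>n!\operatorname{vol}K .$$
All complex geometry below refers to $J$. Write $[\omega]=\alpha+[\beta]$, where $\beta$ is a closed real form of type $(2,0)+(0,2)$.

Every closed form in the class $[\omega]$ that tames $J$ is isotopic to $\omega$, by Moser's theorem applied to the segment joining them. It suffices to embed $K$ for one such form.

### Step 1. Newton polyhedra

Choose $\lambda>1$ with $n!\lambda^n\operatorname{vol}K<\int\alpha^n$, and an integer $\ell$ with $\lambda\Omega_i\subset[0,\ell)^n$ for all $i$. For a positive integer $N$, put
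$$A_i=(\mathbb Z^n\cap[0,N\ell]^n)\setminus N\lambda\Omega_i,\qquad P_i=\operatorname{conv}(A_i)+\mathbb R^n_{\ge0}.$$
The set $A_i$ contains $N\ell$ times each basis vector and does not contain $0$. The complement of $N\lambda\Omega_i$ in the orthant is convex and upward closed. Hence
$$P_i\cap N\lambda\Omega_i=\emptyset. \tag{1}$$

If $x\in\mathbb R^n_{\ge0}\setminus P_i$, then $x_j<N\ell$ for all $j$, and the coordinatewise integer part of $x$ lies in $N\lambda\Omega_i$. Therefore
$$\operatorname{vol}(\mathbb R^n_{\ge0}\setminus P_i)\le\operatorname{vol}(N\lambda\Omega_i+[0,1]^n)=N^n\big(\lambda^n\operatorname{vol}\Omega_i+o(1)\big).$$
Put $c=1/N$ and $e=n!\sum_i\operatorname{vol}(\mathbb R^n_{\ge0}\setminus P_i)$. Fix $N$ so large that
$$c^ne<\int_M\alpha^n. \tag{2}$$

### Step 2. A potential with prescribed poles

Choose distinct Campana-generic points $p_i$, and disjoint holomorphic charts centred at them, each containing the closed unit ball. Let $\mathfrak a$ be the ideal sheaf that is generated near $p_i$ by the monomials $z^a$, $a\in A_i$, and is trivial away from these points. Put
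$$S_i(z)=\sum_{a\in A_i}|z^a|^2 .$$

By Hironaka's theorem, there is a composition $\nu:M'\to M$ of blow-ups, with smooth centres lying over the $p_i$, such that $\mathfrak a\mathcal O_{M'}=\mathcal O(-E)$ for an effective divisor $E$. As for any such composition, $M'$ has a Kähler class $\kappa=\nu^*\alpha-[D]$, where $D$ is an effective exceptional real divisor.

The number $-\int(-[E])^n$ is the sum of the Samuel multiplicities of $\mathfrak a$ at the $p_i$ [L, §1.6.B]. The multiplicity of a monomial ideal of finite colength is $n!$ times the covolume of its Newton polyhedron (see [KK]). Thus the classes $\xi_t=\nu^*\alpha-t[E]$ satisfy, by (2),
$$\int_{M'}\xi_t^n=\int_M\alpha^n-t^ne>0\qquad(0\le t\le c).$$
Choose $\delta>0$ so small that $\int(\xi_t+\delta\kappa)^n>0$ for all $t\in[0,c]$, and that $c_1:=c/(1+\delta)>c/\lambda$.

Let $Y\subsetneq M'$ be an irreducible subvariety of positive dimension. Since the $p_i$ are Campana-generic, there are two cases.

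* If $\nu(Y)$ misses every $p_i$, then $\xi_t=\nu^*\alpha$ near $Y$.
* If $\nu(Y)=\{p_i\}$, then near $Y$ the class $\xi_t$ is $t$ times the pullback of the hyperplane class under the holomorphic map $[z^a]_{a\in A_i}$.

In both cases $\xi_t$ has a semipositive representative near $Y$, so $\int_Y(\xi_t+\delta\kappa)^{\dim Y}>0$. The class $\xi_0+\delta\kappa$ is Kähler. By the Demailly–Păun theorem, so is
$$\frac{\xi_c+\delta\kappa}{1+\delta}=\nu^*\alpha-c_1[E]-\frac{\delta}{1+\delta}[D].$$

Let $\eta'$ be a Kähler form in this class, and let $\eta$ be a Kähler form in $\alpha$. By the Poincaré–Lelong formula and the $\partial\bar\partial$-lemma,
$$\eta'=\eta+dd^c\varphi\quad\text{on }M\setminus\{p_i\}_i,$$
where $\varphi$ is smooth away from the $p_i$ and has logarithmic poles along $c_1E+\frac\delta{1+\delta}D$. Since $D$ is effective,
$$\varphi\le c_1\log S_i+O(1)\quad\text{near }p_i. \tag{3}$$

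### Step 3. Inserting a toric potential

We glue in a toric potential by a regularised maximum, a device used for Kähler embeddings by Witt Nyström [WN] and Trusiani [Tr]. We make the same construction in each chart and drop the index $i$. On the punctured unit ball write $\eta'=dd^c\psi$, where $\psi$ is the sum of $\varphi$ and a smooth local potential of $\eta$.

First we remove $\beta$ near the origin. Write $\beta=d\gamma$ in the ball, with $\gamma=O(|z|)$. Let $\chi$ be a cutoff supported in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le\frac12\}$. For $0<r<\frac12$, put
$$\beta_r=\beta-d\big(\chi(z/r)\gamma\big).$$
These forms vanish for $|z|<r/2$, equal $\beta$ for $|z|\ge r$, and are bounded uniformly in $r$. Fix $b>0$ such that $b\,dd^c|z|^2+\beta_r$ tames $J$ on the unit ball for every $r$.

Next choose $c_2$ with $c/\lambda<c_2<c_1$, and set
$$v_s=c_2\log(s+S)+b|z|^2-C\qquad(0\le s\le1).$$
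Take $C$ so large that $v_1<\psi-1$ for $\frac12\le|z|\le1$. By (3), $\psi-v_0\to-\infty$ at the origin. Hence there is $r\in(0,\frac12)$, independent of $s$, such that
$$v_s\ge v_0>\psi+1\qquad(0<|z|\le r).$$

For $s>0$, take a regularised maximum of $\psi$ and $v_s$ that agrees with the ordinary maximum where they differ by more than $1$ [D, Lemma I.5.18]. It is smooth and strictly plurisubharmonic on the whole ball. It equals $v_s$ for $|z|\le r$, and it equals $\psi$ for $|z|\ge\frac12$. Doing this in every chart gives a Kähler form $\eta_s$ on $M$ in the class $\alpha$.

Let $\beta'$ be $\beta$ with the above modification made in every chart. The form $\eta_s+\beta'$ lies in the class $[\omega]$. It tames $J$ where $|z|\le r$, by the choice of $b$. It tames $J$ elsewhere because there $\beta'=\beta$ has type $(2,0)+(0,2)$. On $\{|z|<r/2\}$ it equals $dd^cv_s$.

### Step 4. Finding the domain

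It remains to embed $X_\Omega$ into $(\{|z|<r/2\},dd^cv_s)$ for small $s>0$.

Regard $v_s$ as a function of the variables $u_j=|z_j|^2$. Then $\partial v_s/\partial u_j\ge b$. Define a smooth map $\Psi:\mathbb C^n\to\mathbb C^n$ by
$$\Psi_j(z)=z_j\Big(\frac1\pi\frac{\partial v_s}{\partial u_j}\Big)^{1/2}.$$
Away from the coordinate hyperplanes,
$$dd^cv_s=\sum_jd\Big(u_j\frac{\partial v_s}{\partial u_j}\Big)\wedge\frac{d\arg z_j}{2\pi}=\Psi^*\omega_0 ,$$
so $\Psi^*\omega_0=dd^cv_s$ everywhere. In particular $\Psi$ is a local diffeomorphism. It is proper, since $\pi|\Psi(z)|^2\ge b|z|^2$. Hence it is a diffeomorphism.

We have
$$\mu(\Psi(z))=c_2\frac{\sum_{a\in A}|z^a|^2\,a}{s+S(z)}+b\,(u_1,\dots,u_n).$$
For $z\ne0$ this point lies in $c_2\frac{S}{s+S}P$. On $\{|z|\ge r/2\}$ the function $S$ has a positive lower bound. So for small $s$ we have $c_2\frac S{s+S}\ge c/\lambda$ on this set, and therefore
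$$\mu(\Psi(z))\in\frac1{N\lambda}P\qquad(|z|\ge r/2).$$
By (1), this polyhedron is disjoint from $\Omega$. Thus $\Psi^{-1}(X_\Omega)\subset\{|z|<r/2\}$, as required.

The last sentence of Theorem 1 follows because tori and IHS manifolds satisfy its hypothesis [EV1, Theorem 4.5]. ∎

## 3. Stacking a monotone domain over a small torus

For $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$, let $T(\varepsilon)$ be the product of 2-tori of areas $\varepsilon_1,\dots,\varepsilon_m$. Its volume is $\langle\varepsilon\rangle:=\varepsilon_1\cdots\varepsilon_m$.

**Proposition 4.** *Let $K$ be a finite disjoint union of monotone toric domains in $\mathbb C^n$, and let $W>\operatorname{vol}K$. Write $n=m+k$ with $m,k\ge1$. There is $L>0$ such that, whenever all $\varepsilon_j$ are sufficiently small, $K$ embeds into*
$$T(\varepsilon)\times P(\underbrace{L,\dots,L}_{k-1},R),\qquad R=\frac W{\langle\varepsilon\rangle L^{k-1}} .$$

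The target has volume $W$. The proof develops the shears of [LMS, §4].

*Proof.* Give $\mathbb R^n_x\times\mathbb R^n_\theta$ the form $\sum dx_j\wedge d\theta_j$.

**Step 1. Reduction to the region under a graph.** For every $\delta>0$, any closed disk centred at $0$ has an area-preserving embedding $(\sigma_1,\sigma_2)$ into $(0,\infty)\times(0,1)$ with $\sigma_1(z)\le\pi|z|^2+\delta$. This is the standard map taking concentric circles to nested, nearly rectangular curves; see [T] and [S, §3.1].

The product of $n$ such maps sends $X_\Omega$ into $(\Omega^\delta\cap\mathbb R^n_{>0})\times(0,1)^n$, where
$$\Omega^\delta=\{x\in\mathbb R^n_{\ge0}:\ \text{there is }p\in\Omega\text{ with }x_j\le p_j+\delta\text{ for all }j\}.$$
Since $X_\Omega$ is monotone, the compact sets $\Omega^\delta$ decrease to $\Omega$ as $\delta\to0$. Each is the region under the graph of a compactly supported upper semicontinuous function of $x_1,\dots,x_{n-1}$.

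Translate the components of $K$ apart in the $x_1$-direction, and approximate these functions from above. We obtain a function $f\in C_c^\infty(\mathbb R^{n-1})$, with $f\ge0$ and $\int f<W$, such that $K$ embeds into
$$\Delta\times(0,1)^n,\qquad\Delta=\{x:0<x_n<f(x_1,\dots,x_{n-1})\}.$$

**Step 2. Triangular maps.** Let $\Phi$ be a diffeomorphism of $\mathbb R^n$ of the form $\Phi_j(x)=x_j+\phi_j(x_1,\dots,x_{j-1})$. Its cotangent lift
$$(x,\theta)\mapsto\big(\Phi(x),D\Phi(x)^{-T}\theta\big)$$
is symplectic, and the matrix $Q=D\Phi(x)^{-T}$ is unipotent triangular.

If $\theta,\theta'\in(0,1)^n$ and $Q(\theta-\theta')\in\mathbb Z^n$, then solving for one coordinate at a time gives $\theta=\theta'$. Consequently $\Delta\times(0,1)^n$ embeds into $\Phi(\Delta)\times\mathbb R^n/\mathbb Z^n$.

Write $x=(h,y,w)\in\mathbb R^m\times\mathbb R^{k-1}\times\mathbb R$, and put $\Lambda=\varepsilon_1\mathbb Z\oplus\dots\oplus\varepsilon_m\mathbb Z$. We will choose $\Phi$ so that $\Phi(\Delta)$ projects injectively into
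$$(\mathbb R^m/\Lambda)\times(0,L)^{k-1}\times(0,R). \tag{4}$$
This suffices. Indeed, the product of (4) with $\mathbb R^n/\mathbb Z^n$ is $T(\varepsilon)$ times open annuli of areas $L,\dots,L,R$, and each annulus embeds into the disk of the same area.

**Step 3. Spreading in the $y$-directions.** If $k=1$, omit $y$, $\tau$ and $\gamma$ in this step.

After a translation, assume that $f(h,y)$ is supported where $y\in(0,\ell)^{k-1}$. Choose $L>\ell$ so large that
$$(L-\ell)^{1-k}\int f<WL^{1-k}.$$
For a continuous map $\gamma:\mathbb R^{k-1}/\mathbb Z^{k-1}\to[0,L-\ell]^{k-1}$, put
$$\bar f(h,y)=\int f(h,y-\gamma(\tau))\,d\tau,\qquad I(y)=\int\bar f(h,y)\,dh .$$
If $\gamma$ is a product of tent maps onto $[0,L-\ell]$, it pushes Haar measure to the uniform probability measure on the cube. Then $I(y)\le(L-\ell)^{1-k}\int f$. By uniform approximation, we can fix a smooth $\gamma$ with
$$\sup_yI(y)<WL^{1-k}. \tag{5}$$

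Fix $\zeta\in\mathbb R^{k-1}$ with $1,\zeta_1,\dots,\zeta_{k-1}$ rationally independent, and put
$$g(h,y)=f\big(h,\,y-\gamma(\zeta h_1/\varepsilon_1)\big).$$
This function is supported where $y\in(0,L)^{k-1}$. We claim that
$$\langle\varepsilon\rangle\sum_{u\in\Lambda}g(h+u,y)\longrightarrow I(y)\quad\text{as }\varepsilon\to0,\text{ uniformly in }(h,y). \tag{6}$$

To see this, divide $h+\Lambda$ into blocks of $q$ consecutive points in the first coordinate direction. Consider the block starting at $h'$. For fixed $q$, the average of $g(\cdot,y)$ over this block differs, by a quantity tending uniformly to $0$ with $\varepsilon$, from
$$\frac1q\sum_{j=0}^{q-1}f\big(h',y-\gamma(\tau+j\zeta)\big),\qquad\tau=\zeta h_1'/\varepsilon_1 .$$
Rotation by $\zeta$ is uniquely ergodic, and the functions $\tau\mapsto f(h',y-\gamma(\tau))$ form a bounded equicontinuous family. Hence the last average tends to $\bar f(h',y)$ as $q\to\infty$, uniformly in $h'$, $y$ and $\tau$.

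Once $q\varepsilon_1$ and all $\varepsilon_j$ are at most $1$, the number of contributing blocks is at most $C/(q\langle\varepsilon\rangle)$, where $C$ depends only on $f$. Finally, $q\langle\varepsilon\rangle\sum_{h'}\bar f(h',y)$ is a Riemann sum for $I(y)$. Letting first $\varepsilon\to0$ and then $q\to\infty$ proves (6).

By (5) and (6), for all sufficiently small $\varepsilon$,
$$\sum_{u\in\Lambda}g(h+u,y)<R\quad\text{for all }h,y. \tag{7}$$

**Step 4. Stacking in the $w$-direction.** Let $\prec$ be the lexicographic order on $\Lambda$, which is total and translation invariant. Put
$$H(h,y)=\sum_{u\prec0}g(h+u,y).$$
The sum is locally finite, so $H$ is smooth. Define
$$\Phi(h,y,w)=\big(h,\ y',\ w+H(h,y')\big),\qquad y'=y+\gamma(\zeta h_1/\varepsilon_1).$$
This map is triangular, and
$$\Phi(\Delta)=\{(h,y,w):\ H(h,y)<w<H(h,y)+g(h,y)\}.$$
On this set $y\in(0,L)^{k-1}$, and $0<w<R$ by (7). For $u'\succ0$ we have
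$$H(h+u',y)=\sum_{u\prec u'}g(h+u,y)\ \ge\ H(h,y)+g(h,y).$$
Thus the $w$-intervals over $(h,y)$ and over $(h+u',y)$ are disjoint. So $\Phi(\Delta)$ projects injectively into (4). ∎

## 4. Fibrations with small fibres

For a symplectic manifold $U$, let $\lambda U$ denote $U$ with its form multiplied by $\lambda$. We use the following result.

**Schlenk's theorem [S, §1.3.2 and Chapter 6].** *Let $U$ be a connected symplectic manifold of finite volume, and let $\rho<1$. Then every polydisk $P(L,\dots,L,R)$ of the same dimension, of volume at most $\rho\operatorname{vol}U$, and with $R/L$ sufficiently large, embeds into $U$.*

The threshold for $R/L$ does not change when $U$ is rescaled. In dimension two, only the area condition is needed.

**Proposition 5.** *Let $(M,\eta)$ be a closed connected Kähler manifold of complex dimension $n=m+k$, with $m,k\ge1$. Let $p:M\to B$ be a holomorphic map onto a projective variety, whose general fibre is an $m$-dimensional complex torus on which $\eta$ is rational. Let $0<V'<V$.*

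*There is a polydisk $U\subset\mathbb C^k$ with the following property. For every large $\lambda$, some Kähler form of volume $V$ on $M$ admits a symplectic embedding of $T(\varepsilon(\lambda))\times\lambda U$. This product has volume greater than $V'$, and $\varepsilon(\lambda)\to0$ as $\lambda\to\infty$.*

*Proof.* Let $B^\circ\subset B$ be a smooth dense Zariski open set over which $p$ is a submersion with torus fibres. It is connected and has finite volume for a Fubini–Study form $\sigma$. By Schlenk's theorem, it contains a symplectically embedded closed polydisk $U'$, with a smaller concentric polydisk $U$ such that
$$\operatorname{vol}U>\frac{V'}V\operatorname{vol}B^\circ. \tag{8}$$

Let $(F,\eta_F)$ be the fibre over the centre of $U'$. Symplectic parallel transport for $\eta$ along rays identifies $p^{-1}(U')$ with $F\times U'$, so that $\eta$ restricts to $\eta_F$ on every fibre. Since $U'$ is contractible, $\eta=\eta_F+d\gamma$ there for some 1-form $\gamma$.

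For $s\in[0,1]$ and small $t>0$, consider
$$\omega_{s,t}=p^*\sigma+t(\eta_F+s\,d\gamma).$$
Let $\mathcal H_s$ be the orthogonal complement of the fibres with respect to $\eta_F+s\,d\gamma$. It does not depend on $t$. The form $\omega_{s,t}$ is block diagonal for the splitting $TF\oplus\mathcal H_s$, with blocks $t\eta_F$ and $p^*\sigma+O(t)$. So it is symplectic for small $t$.

Define the Moser field $Z_s$ by $\iota_{Z_s}\omega_{s,t}=-t\gamma$. Its $\mathcal H_s$-component is $O(t)$, uniformly in $s$. Since $F$ is closed, for small $t$ the flow starting in $F\times U$ stays in $F\times U'$ until $s=1$. This gives an embedding
$$(F,t\eta_F)\times U\hookrightarrow(M,p^*\sigma+t\eta). \tag{9}$$

By averaging and Moser's theorem, $\eta_F$ is isotopic to a translation-invariant form. This form is rational. The normal form for integral alternating matrices therefore gives $(F,\eta_F)\cong T(d)$ for some $d\in\mathbb R^m_{>0}$.

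Since $(p^*\sigma)^{k+1}=0$,
$$\operatorname{vol}(M,p^*\sigma+t\eta)=t^m\operatorname{vol}F\cdot\operatorname{vol}B^\circ\cdot(1+O(t)). \tag{10}$$
For large $\lambda$, choose $t$ so that $\lambda(p^*\sigma+t\eta)$ has volume $V$. Then $t$ is asymptotic to a constant times $\lambda^{-n/m}$, so $\varepsilon(\lambda):=\lambda td\to0$. Rescale (9) by $\lambda$. The volume bound follows from (8) and (10). ∎

Proposition 5 applies to $T^{2n}$: take the projection $C^n\to C^{n-1}$, where $C$ is an elliptic curve.

It also applies to a Lagrangian fibration on an IHS manifold, with any Kähler form $\eta$. The general fibre $F$ is a complex torus, and it is well known that $\eta|_F$ is rational. We recall the argument. Let $q$ be the Beauville–Bogomolov–Fujiki form, and let $l$ be the pullback of an ample class on $B$. The Fujiki relation gives $q(l)=0$ and
$$\int_Fx^m=\mathrm{const}\cdot q(x,l)^m\qquad(x\in H^2(M;\mathbb R)).$$
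If $q(x,l)=0$, then $\int_F([\eta]+sx)^m$ is independent of $s$. The class $x|_F$ has type $(1,1)$ because $F$ is Lagrangian, so the Hodge–Riemann relations give $x|_F=0$. Hence the restriction map $H^2(M)\to H^2(F)$, which is defined over $\mathbb Q$, has rank one.

**Corollary 6.** *Let $(M_i,\mathcal F_i)$, $1\le i\le r$, be as in Theorem 2, and let $V_i>0$. Let $K$ be a finite disjoint union of monotone toric domains of the dimension of $\prod M_i$, with $\operatorname{vol}K<\prod V_i$. Then $K$ embeds into $\prod(M_i,\omega_i)$ for some forms $\omega_i\in\mathcal F_i$ of volumes $V_i$.*

*Proof.* Choose $V_i'<V_i$ and $W$ with $\operatorname{vol}K<W<\prod V_i'$. Apply Proposition 5 to each factor, with the same $\lambda$. In the IHS case the resulting Kähler form belongs to $\mathcal F_i$, by the theorems of Yau and Moser and the convexity of the set of Kähler forms.

The product then contains a set $T(\varepsilon)\times\lambda U$ of volume greater than $\prod V_i'$, where $U$ is a fixed polydisk and $\varepsilon\to0$ as $\lambda\to\infty$. By Proposition 4, for large $\lambda$ the set $K$ embeds into $T(\varepsilon)\times P(L,\dots,L,R)$. Here $L$ is fixed, $R\to\infty$, and
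$$\frac{\operatorname{vol}P(L,\dots,L,R)}{\operatorname{vol}(\lambda U)}\le\frac W{\prod V_i'}<1 .$$
By Schlenk's theorem, $P(L,\dots,L,R)$ embeds into $\lambda U$ for large $\lambda$. ∎

## 5. Proof of Theorem 2

As in [EV1], the forms of volume $V$ are described by a homogeneous space $\mathcal Q\subset H^2(M;\mathbb R)$ of a group $G$, together with a lattice $\Gamma\subset G$.

**Tori.** Every Kähler form is diffeomorphic to a constant form [EV1, Proposition 6.1], and we may fix its orientation. Let $\mathcal Q$ be the set of constant forms with this orientation and volume $V$. Put $G=SL(2n,\mathbb R)$ and $\Gamma=SL(2n,\mathbb Z)$.

**IHS manifolds.** By Amerik and Verbitsky [AV, Theorem 1.1], the map $\omega\mapsto[\omega]$ is a homeomorphism from $\mathcal F$ modulo isotopy onto $\{v:q(v)>0\}$. By the Fujiki relation, the forms of volume $V$ correspond to a level set $\mathcal Q$ of $q$. Since $\mathcal F$ is fibred, $b_2\ge4$. The group $G=SO^0(3,b_2-3)$ acts transitively on $\mathcal Q$. The diffeomorphisms preserving $\mathcal F$ induce a finite-index subgroup of $O(H^2(M;\mathbb Z),q)$; see [V] and [EV1, §9]. Let $\Gamma$ be its intersection with $G$.

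In both cases, a point of $\mathcal Q$ determines a symplectic manifold, and its symplectomorphism type depends only on the $\Gamma$-orbit of the point.

**Lemma 7.** *Every proper closed $\Gamma$-invariant subset $\mathcal E\subset\mathcal Q$ is a finite union of $\Gamma$-orbits of classes of rational forms.*

*Proof.* We use the following theorem of Benoist and Quint [BQ, §§1.3 and 4.3], which in this setting goes back to Ratner, Dani–Margulis and Mozes–Shah. Let $\Gamma$ be a lattice in a Lie group $G$. Let $H\subset G$ be a connected semisimple subgroup with no compact factors and with discrete centraliser. Then every closed $H$-invariant subset of $G/\Gamma$ is a finite union of finite-volume orbits of closed subgroups containing $H$.

Fix $v_0\in\mathcal Q$, and let $H$ be the identity component of its stabiliser. Thus $H$ is $Sp(2n,\mathbb R)$ or $SO^0(2,b_2-3)$, which is semisimple with no compact factors. The $\mathfrak h$-module $\mathfrak g/\mathfrak h$ is the space of primitive 2-forms in the first case, and $v_0^\perp$ in the second. It is irreducible and nontrivial. So $\mathfrak h$ is a maximal subalgebra, the centraliser of $H$ is finite, and $H$ has finite index in its normaliser.

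The set $\{g\Gamma:g^{-1}v_0\in\mathcal E\}$ is a proper closed $H$-invariant subset of $G/\Gamma$. By the quoted theorem and the maximality of $\mathfrak h$, it is a finite union of finite-volume $H$-orbits. Hence $\mathcal E$ is a finite union of $\Gamma$-orbits.

Moreover, if $v=g^{-1}v_0\in\mathcal E$, then $\Gamma\cap g^{-1}Hg$ is a lattice in $g^{-1}Hg$. By the Borel density theorem, these two groups have the same fixed vectors in $H^2(M;\mathbb R)$, namely the line $\mathbb Rv$. The lattice acts by integer matrices, so this line is rational. ∎

Let $\mathcal O\subset\mathcal Q$ be the set of classes for which $K$ embeds. It is $\Gamma$-invariant, and it is nonempty by Corollary 6.

It is also open. Indeed, each component of $K$ has arbitrarily small star-shaped neighbourhoods. Suppose that $\iota$ embeds their closures into $(M,\omega)$, and that $\omega'$ is $C^\infty$-close to $\omega$. Then $\iota^*\omega'-\omega_0$ has a small primitive, and Moser's argument corrects $\iota$ near $K$ to an embedding into $(M,\omega')$.

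Lemma 7, applied to $\mathcal Q\setminus\mathcal O$, gives parts (1) and (2).

For part (3), consider the set of points of $\prod\mathcal Q_i$ for which a given $K$ of volume less than $\prod\operatorname{vol}(M_i,\omega_i)$ embeds into the product. By the same argument it is open and invariant under $\prod\Gamma_i$, and it is nonempty by Corollary 6. By Lemma 7, the $\Gamma_i$-orbit of the irrational class $[\omega_i]$ is dense in $\mathcal Q_i$. So the orbit of $([\omega_i])_i$ is dense in $\prod\mathcal Q_i$, and it meets this open set. ∎

## 6. Proof of Theorem 3

We use the following properties of Hutchings' ECH capacities $c_j$ [H], for finite disjoint unions of smooth star-shaped domains in $\mathbb R^4$.

* They are monotone under symplectic embeddings.
* They satisfy $c_{i+j}(X\sqcup Y)\ge c_i(X)+c_j(Y)$.
* The ball $B$ of capacity $a$ has $c_j(B)=da$, where $d$ is the largest integer with $d(d+1)\le2j$. Hence $c_j(B)\le2\sqrt{j\operatorname{vol}B}$.
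* For a star-shaped domain $X$, the number $c_1(X)$ is at least the minimal action $T_{\min}$ of a closed characteristic on $\partial X$.

Suppose that a star-shaped domain $X$ embeds into a Kähler 4-torus of volume $V$. Write the torus as $(\mathbb R^4,\omega_0)/\Lambda$, and lift the embedding to $\mathbb R^4$. The $\Lambda$-translates of the lift are pairwise disjoint. A large ball $B$ therefore contains $N=(1+o(1))\operatorname{vol}B/V$ disjoint symplectic copies of $X$. Thus
$$Nc_j(X)\le c_{Nj}(B)\le2\sqrt{Nj\operatorname{vol}B}.$$
Letting $B$ grow, we obtain
$$c_j(X)^2\le4jV\quad\text{for all }j,\qquad\text{and in particular}\qquad T_{\min}^2\le4V. \tag{11}$$

Abbondandolo, Bramham, Hryniewicz and Salomão [ABHS] constructed tight contact forms on $S^3$ with arbitrarily large systolic ratio. Equivalently, $T_{\min}^2/\operatorname{vol}X$ is unbounded among smooth star-shaped domains $X\subset\mathbb R^4$. Rescale such domains so that $T_{\min}=3$. Their volumes are arbitrarily small, and by (11) none of them embeds into a Kähler 4-torus of volume $1$. ∎
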